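# The sharp range of the GUE approximation for random lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novak and Gorin–Panova proved that a fixed number $k$ of rows of a random lozenge tiling of a large sawtooth domain converges weakly to GUE eigenvalues. We prove a total variation version that holds for arbitrary boundary conditions and growing $k$, and we compute the asymptotic distance exactly. Under Novak's hypotheses the approximation generically breaks down at $k\asymp N^{1/3}$, with an error-function profile. For the regular hexagon it breaks down at $k\asymp N^{1/2}$. For all $k=o(N)$, the $k$-th row is close in total variation to an explicit log-gas. We also give a necessary and sufficient condition on the boundary for a GUE limit, and upgrade the Aggarwal–Gorin theorem for general domains to a local limit theorem.

## 1. Introduction

### 1.1 The model and previous results

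Let $b_1>\dots>b_N$ be real numbers with integer differences, and put $\Lambda_j=b_1+\frac{N-j}{2}+\mathbb Z$. A lozenge tiling of the sawtooth domain with boundary $b$ is encoded by the horizontal positions of its vertical lozenges. These form a *pattern*
$$x^j=(x^j_1>\dots>x^j_j)\subset\Lambda_j\quad(1\le j\le N),\qquad x^{j+1}_i>x^j_i>x^{j+1}_{i+1},\qquad x^N=b .$$
The oblique coordinates of [N] differ from these by $(N-j)/2$ on row $j$. We choose the pattern uniformly at random.

Write $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The *GUE-corners process* consists of the eigenvalues of the nested corners of a GUE matrix. If the entries have variance $v$, its first $k$ rows have density
$$g_v(x^1,\dots,x^k)=(2\pi)^{-k/2}v^{-k^2/2}\,\Delta(x^k)\,e^{-|x^k|^2/(2v)}$$
on interlacing arrays.

Novak [N] works under the hypothesis

**(H)** $\ |b_i|\le MN$, the measures $\nu_N=\frac1N\sum_i\delta_{b_i/N}$ converge weakly to $\nu$, and $\sigma^2:=\operatorname{Var}\nu-\frac1{12}>0$.

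His theorem says that for fixed $k$ the vector $(x^k-\bar b)/(\sigma\sqrt N)$ converges weakly to the GUE spectrum, where $\bar b$ is the mean of $b$. (We have corrected the normalization printed in [N].)

Gorin and Panova [GP] proved this limit jointly for the first $k$ rows, after earlier work in [JN, OR]. The most general result I know for uniform tilings is that of Aggarwal and Gorin [AG, Theorem 4]. It gives the same limit for general simply connected domains, near a straight boundary segment flanked by two others at $120^\circ$. There are also versions for weighted models [MP, BB].

All these theorems assert weak convergence for fixed $k$, without a rate. For the continuous analogue, corners of a randomly rotated matrix, Meckes and Meckes [MM] give Wasserstein bounds. Asymptotics of correlation kernels in polygons are developed in [P1, Hu]. I know of no previous result that determines how many rows of a general sawtooth tiling are described by the GUE.

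### 1.2 New results

Translate $b$ so that $\sum b_i=0$, and set
$$R=\max_i|b_i|,\qquad D=\sum_i b_i^2-\frac{N(N^2-1)}{12},\qquad \omega=\frac{D}{R^2}\in[0,N].$$
The number $\omega$ is our only large parameter. Under (H) we have $\omega\asymp N$.

Let $G(z)=\sum_i(z-b_i)^{-1}$ and let $G^{-1}$ be its inverse near $z=\infty$. Define
$$X(t)=G^{-1}(t)-\frac{N-k}{2}\coth\frac t2=\frac kt+\sum_{d\ge2}c_d\,t^{d-1}.$$
Thus $c_d=N\kappa_d(\nu_N)-(N-k)B_d/d!$, where $\kappa_d$ are free cumulants and $B_d$ are Bernoulli numbers. In particular
$$c_2=\frac D{N^2}+\frac k{12}-\frac1{12N},\qquad c_3=\frac1{N^3}\sum_i b_i^3 .$$

We measure the distance to the GUE by
$$\delta_k=\frac12\sum\big|\mathbb P(x^1,\dots,x^k)-g_{c_2}(x^1,\dots,x^k)\big|,$$
where the sum is over all interlacing lattice arrays with $k$ rows. In the range considered below, the values of $g_{c_2}$ sum to $1$ up to an error exponentially small in $\omega$. So $\delta_k$ is, up to that error, a total variation distance.

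**Theorem 1 (local limit theorem).** There are absolute constants $\alpha_0,C>0$ such that, for every $N$, every $b$ and every $1\le k\le\alpha_0\omega$,
$$\delta_k\le C\sqrt{k^3/\omega}.$$

**Theorem 2 (exact distance).** Along any sequence of triples $(N,b,k)$ with $k/\omega\to0$,
$$\delta_k-\operatorname{erf}\!\Big(\frac{s_k}{\sqrt8}\Big)\longrightarrow0,\qquad\text{where}\quad s_k^2=\sum_{d\ge3}\frac{c_d^2\,k^d}{d\,c_2^{\,d}} .$$
In particular $\delta_k\to0$ if and only if $s_k\to0$.

**Theorem 3 (beyond the GUE range).** Put $\ell=\sqrt{\omega c_2}$. There are absolute constants $\varepsilon_0>\varepsilon>0$ and $C$ such that the following holds for $1\le k\le\alpha_0\omega$.

For $|x|\le\varepsilon_0\ell$, the equation $X(t)=x$ has exactly two solutions $t_1,t_2$, counted with multiplicity, in the disc $|t|<2\varepsilon_0\omega/\ell$. Define $U$ by $U(0)=0$ and $U'(x)=t_1+t_2$. Let $Q$ be the probability measure on $k$-subsets of $W=\Lambda_k\cap[-\varepsilon\ell,\varepsilon\ell]$ given by
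$$Q(x)\propto\Delta(x)^2\prod_i e^{-U(x_i)}.$$
Then $d_{TV}(\operatorname{Law}(x^k),Q)\le C\sqrt{k/\omega}$.

Given $x^k$, the lower rows are uniform, so Theorem 3 describes all of the first $k$ rows.

**Theorem 4 (exact criterion).** For any sequence of boundary conditions with $N\to\infty$, the following are equivalent.

1. $\omega\to\infty$.
2. For some $m_N\in\mathbb R$ and $\sigma_N>0$, the array $(x^j_i-m_N)/\sigma_N$ converges to the GUE-corners process in finite-dimensional distributions.
3. For some $m_N$ and $\sigma_N>0$, the variable $(x^1_1-m_N)/\sigma_N$ converges in law to a standard Gaussian.

**Corollary 5 (sharp thresholds).** Assume (H) and $k=o(N)$, and put $q_d=\kappa_d(\nu)-B_d/d!$. Then $\delta_k=O(k^{3/2}N^{-1/2})$, with a constant depending on $M$ and $\sigma$. Moreover:

(a) If the third central moment $q_3$ of $\nu$ is nonzero, then
$$\delta_k=\operatorname{erf}\Big(\frac{|q_3|\,k^{3/2}}{\sigma^3\sqrt{24N}}\Big)+o(1).$$

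(b) If each $b$ is symmetric and $q_4\neq0$, then
$$\delta_k=\operatorname{erf}\Big(\frac{|q_4|\,k^2}{4\sqrt2\,\sigma^4N}\Big)+o(1).$$
For the regular hexagon of side $a$, the argument of $\operatorname{erf}$ is $13k^2/(72\sqrt2\,a)$.

**Corollary 6 (random boundaries).** Let the top row $b\subset\mathbb Z$ be random and not centred, with $b_1-b_N\le MN$. Let the pattern be uniform given $b$. Suppose that, for some deterministic $m_N$ and $\sigma>0$, the first two rows of $(x-m_N)/(\sigma\sqrt N)$ converge in law to those of the GUE-corners process. Then for every fixed $k$,
$$\sum\big|\mathbb P(x^1,\dots,x^k)-g_{\sigma^2N}(x^1-m_N,\dots,x^k-m_N)\big|\to0 .$$

In [AG], the tiling near the distinguished segment is a trapezoid of macroscopic height with a random top row. Corollary 6 therefore upgrades [AG, Theorem 4] from weak convergence to total variation convergence whenever its limit is nondegenerate. Our results for growing $k$ concern sawtooth domains only.

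### 1.3 Method and credits

The law of $x^k$ is a Vandermonde determinant times a determinant of $k$ discrete splines, a formula going back to Borodin–Olshanski [BO] and Petrov [P2]. We show that the span of these splines is close to a single weight times the polynomials of degree less than $k$. The weight comes from dividing the next function of the family by its zeros. The comparison uses an invariant-cone argument (Lemma 4.4), of the kind familiar from hyperbolic dynamics. It needs only nondegenerate saddle points.

The function $X$ is a version of the quantized $R$-transform of Bufetov and Gorin [BG]. Section 7 uses recurrence coefficients in the spirit of Breuer and Duits [BD]. Theorems 2 and 3 were suggested by the Wishart-to-Wigner transition [BDER, JL, RR, CW]. Theorem 4 was suggested by the Olshanski–Vershik classification [OV].

## 2. Exact formulas and conventions

Put
$$n=N-k,\qquad P(z)=\prod_r(z-b_r),\qquad \rho_i=\tfrac{N+1}2-i,\qquad [z]_m=\prod_{i=1}^m\big(z+\tfrac{m+1}2-i\big).$$

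**Lemma 2.1.** Let $n\ge2$. For $0\le j<k$ and $x\in\Lambda_k$ define
$$T_j(x)=\sum_{r:\,b_r>x}\frac{[b_r-x]_{n-1}\,R^{j+1}b_r^{k-1-j}}{P'(b_r)} .$$
Each $T_j$ has finite support, and $\mathbb P(x^k=(x_1,\dots,x_k))=\text{const}\cdot\Delta(x)\det[T_j(x_i)]$.

*Proof.* Let $\varphi_n(s)$ be the number of ways to write $s$ as an ordered sum of $n$ elements of $\{\frac12,\frac32,\dots\}$. For $n\ge1$ and $s\in\frac n2+\mathbb Z$ it equals $\mathbf 1_{s>0}[s]_{n-1}/(n-1)!$.

The number of ways to fill the rows between $x$ and $b$ is the $N\times N$ determinant with $r$-th row
$$\Big(\varphi_n(b_r-x_1),\dots,\varphi_n(b_r-x_k),\ \tfrac{[b_r]_{n-1}}{(n-1)!},\dots,[b_r]_1,\ 1\Big).$$
This is clear for $n=0$. For the inductive step, subtract each row from the preceding one and expand along the last column. Each new row is the sum over $b_{r+1}<y<b_r$ of the corresponding row for $n-1$.

The case $k=0$ of this formula shows that a row $x$ of length $k$ has $\Delta(x)/\prod_{j<k}j!$ patterns below it.

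Now multiply the $N\times N$ matrix on the left by the invertible matrix $(b_r^m/P'(b_r))_{0\le m<N,\,r}$. Since $\sum_r q(b_r)/P'(b_r)=0$ whenever $\deg q\le N-2$, the product is block triangular. This gives the stated formula. The same identity gives $T_j(x)=0$ for $x<b_N$. ∎

**Lemma 2.2.** The function $\mathfrak m(s)=\sum_i\big((b_i-s)_+-(\rho_i-s)_+\big)$ is nonnegative, is supported in $[-R,R]$, and has integral $D/2$. For $|z|>R$,
$$\log\frac{[z]_N}{P(z)}=\int\frac{\mathfrak m(s)\,ds}{(z-s)^2}.\tag{2.1}$$

*Proof.* The sequence $b_i-\rho_i$ is nonincreasing with sum zero, so its partial sums are nonnegative. Since $\sum_i(b_i-s)_+=\max_j\sum_{i\le j}(b_i-s)$, we get $\mathfrak m\ge0$. The support statement follows from $|\rho_i|\le R$ and $\sum b_i=\sum\rho_i$. Taylor's formula gives $\sum_i(f(b_i)-f(\rho_i))=\int f''\mathfrak m$. Apply this to $f(s)=s^2$ and to $f(s)=-\log(1-s/z)$. ∎

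**Conventions for Sections 3–7.** We choose small absolute constants $u_0,\varepsilon,\alpha_0$ in this order, each sufficiently small in terms of the previous ones.

- The constants $C_0$, $\varepsilon_0$ and those implicit in $O(\cdot)$ are absolute and independent of these three choices.
- The constants $C,c>0$ may depend on $u_0$ and $\varepsilon$, but not on $\alpha_0$.

We assume $\alpha:=k/\omega\le\alpha_0$. Then $N\ge\omega\ge1/\alpha_0$ and $n\ge N/2$, and any factor $C^k\omega^C$ is at most $e^{\varepsilon^4\omega}$. With $L=R/N\ge\frac14$,
$$\omega L^2\le c_2=\omega L^2(1+O(\alpha)),\qquad \ell=\omega L(1+O(\alpha)),\qquad \omega/4\le\ell\le2R .$$
We use the variables
$$u=R/z,\qquad \zeta=x/\ell,\qquad y=\zeta/\sqrt\alpha=x/\sqrt{kc_2},$$
and regard a function of one of $x,\zeta,y$ as a function of the others. Note that $x^2/c_2=\omega\zeta^2=ky^2$. For a polynomial $p$ let $|p|_\infty=\max_{|\zeta|\le1}|p|$, the maximum being over the complex disc.

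## 3. The action and the potential

For $|u|,|\zeta|\le\frac1{10}$ define the holomorphic functions
$$\mathcal E(u,\zeta)=\frac{z^{k+1}[z-x]_{n-1}}{P(z)},\qquad \omega S(u,\zeta)=\int_{-n/2}^{n/2}\log\Big(1-\frac{x+s}z\Big)ds-\sum_r\log\Big(1-\frac{b_r}z\Big).$$

**Lemma 3.1.** We have $\log\mathcal E=\omega S+O(|u|)$. With $r=\max(|u|,|\zeta|)$,
$$S=\tfrac12u^2-u\zeta+O(r^3+\alpha r^2).\tag{3.1}$$
Hence, for $r\le\frac1{20}$, $S_u=u-\zeta+O(r^2+\alpha r)$ and $S_{uu}=1+O(r+\alpha)$.

*Proof.* The function $\log\mathcal E$ is obtained from $\omega S$ by replacing the integral with the sum over $s=\frac n2-i$, $1\le i<n$. The integrand has size and total variation $O(|u|)$, which proves the first claim.

Next write $\omega S$ as
$$\int_{-n/2}^{n/2}\log\frac{z-x-s}{z-s}\,ds+\Big[\int_{-n/2}^{n/2}\log\big(1-\tfrac sz\big)ds-\sum_i\log\big(1-\tfrac{\rho_i}z\big)\Big]+\log\frac{[z]_N}{P(z)} .$$
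The first term is $-\frac{nx}z(1+O(r))=-\omega u\zeta(1+O(r+\alpha))$.

In the bracket we may add $s/z$ to the logarithm, by symmetry. The resulting function has size and total variation $O(|u|^2)$ on $[-N/2,N/2]$, so the bracket is $O(k|u|^2)$.

The last term is $\frac12\omega u^2(1+O(|u|))$ by (2.1). This proves (3.1), and the derivative bounds follow from Cauchy's estimates. ∎

Substitute $t=\xi\sqrt{k/c_2}$. The equation $X(t)=x$ becomes
$$\xi+\xi^{-1}+\gamma(\xi)=y,\qquad \gamma(\xi)=\sum_{d\ge3}\gamma_d\xi^{d-1},\qquad\gamma_d=c_dk^{d/2-1}c_2^{-d/2}.\tag{3.2}$$
In this notation $s_k^2=k^2\sum_{d\ge3}\gamma_d^2/d$.

**Lemma 3.2.** We have $|\gamma_d|\le C_0^d\alpha^{d/2-1}$, and so $s_k=O(k\sqrt\alpha)$.

For a small absolute $\varepsilon_0$, put $Y=\varepsilon_0/\sqrt\alpha$. If $2\le r\le2Y$ and $|y|\le r/2$, then (3.2) has exactly two solutions in $|\xi|<r$. The function $h(y)=ky^2/2-U(x)$ satisfies
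$$h'(y)=\frac k{2\pi i}\oint_{|\xi|=r}\log\Big(1+\frac{\gamma(\xi)}{\xi+\xi^{-1}-y}\Big)d\xi,\tag{3.3}$$
and
$$h'(y)=O\big(k\sqrt\alpha\,(1+|y|^2)\big)\qquad(|y|\le Y).\tag{3.4}$$

The case $r=2Y$ is the assertion about roots in Theorem 3.

*Proof.* Let $G_0(z)=\log\frac{z+N/2}{z-N/2}$. Differentiate (2.1), and apply the midpoint rule to $\sum_i(z-\rho_i)^{-1}$. For $|u|\le\frac1{10}$ this gives
$$L\,|G(z)-G_0(z)|=O\big(L(D+N)|z|^{-3}\big)=O(|u|^3\omega/N).$$

Also $LG(z)=u+O(|u|^2)$. So, for a small absolute $r_0$, the function $tX(t)$ is holomorphic on $|Lt|\le r_0$. On the circle $|Lt|=r_0$, the point $z=G^{-1}(t)$ has $|u|\le2r_0$. Hence $t_0=G_0(z)$ satisfies $L|t-t_0|=O(r_0^3\omega/N)\le r_0/2$. Since $z=\frac N2\coth\frac{t_0}2$, on this circle
$$X(t)=O\big(N|t-t_0|/|t|^2+k/|t|\big)=O(\omega L).$$
Cauchy's estimate gives $|c_d|\le C_0^d\omega L^d$, which implies the bound on $\gamma_d$.

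Choose $\varepsilon_0$ so that $|\gamma(\xi)|=O(\sqrt\alpha|\xi|^2)\le|\xi|/8$ for $|\xi|\le2Y$. On $|\xi|=r$ we have $|\xi+\xi^{-1}-y|\ge r/4$, and both zeros of $\xi+\xi^{-1}-y$ lie inside this circle. Rouché's theorem gives exactly two solutions $\xi_1,\xi_2$ of (3.2).

By definition $h'=k(y-\xi_1-\xi_2)$. The argument principle and an integration by parts give (3.3). Taking $r=\max(2,2|y|)$ gives (3.4). ∎

## 4. The span of the splines

For $j\ge0$ define
$$I_j(\zeta)=\frac1{2\pi i}\int_{-iu_0}^{iu_0}u^j\mathcal E(u,\zeta)\,du .$$
These are polynomials in $\zeta$ with real coefficients.

**Lemma 4.1.** For $x\in W$ and $j<k$, we have $|T_j-I_j|\le e^{-\varepsilon\omega}$.

*Proof.* By the residue theorem, $T_j(x)$ is $\frac1{2\pi i}$ times the integral, downward along $\operatorname{Re}z=x$, of
$$\frac{[z-x]_{n-1}R^{j+1}z^{k-1-j}}{P(z)}\,dz=-u^j\mathcal E\,du.\tag{4.1}$$
The integrand is $O(|z|^{-2})$ at infinity. If $x=b_r$, then $n$ is even and the singularity at $z=x$ is removable.

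*The outer part.* The part $|\operatorname{Im}z|\ge R/u_0$ maps to a path through $0$ in $|u|\le u_0$. Its endpoints are within $2\varepsilon u_0^2$ of $\mp iu_0$. In these neighbourhoods $\operatorname{Re}S\le-u_0^2/4$, by (3.1). So this part contributes $I_j+O(e^{-u_0^2\omega/4})$.

*The inner part.* Write $z=x+iv$ with $|v|\le R/u_0$. Let $\beta_1\le\dots\le\beta_N\le 2R$ be the numbers $|b_r-x|$. Let $e_1\le\dots\le e_N\le N/2$ be the absolute values of $N$ points of $\frac n2+\mathbb Z$ closest to $0$.

The numbers $b_r-x$ are distinct points of this lattice, so $\beta_i\ge e_i$. The lattice contains either all the $\rho_i$ or all the $\rho_i+\frac12$, so $\sum e_i^2\le\sum\rho_i^2+N/4$. Therefore the numbers $\tau_i=(\beta_i^2-e_i^2)/(4R^2)$ lie in $[0,1]$ and satisfy
$$\sum_i\tau_i\ge\frac{D-N/4}{4R^2}\ge\frac\omega5 .$$
Put $\mu=1+4R^2/(v^2+N^2/4)$, so that $\mu\ge1+u_0^2$. Then
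$$\frac{v^2+\beta_i^2}{v^2+e_i^2}\ge1+\tau_i(\mu-1)\ge\mu^{\tau_i}.$$
Moreover $|[iv]_{n-1}|^2=\prod_{i<n}(v^2+e_i^2)$, and for $i\ge n$ we have $v^2+e_i^2\ge v^2+n^2/4\ge R^2/\mu$. Hence
$$\Big|\frac{[iv]_{n-1}}{P(x+iv)}\Big|\le R^{-k-1}\mu^{(k+1)/2-\omega/10}.$$
The inner part thus contributes at most $(2/u_0)^{k+1}(1+u_0^2)^{-\omega/20}$. Since $\varepsilon$ is small in terms of $u_0$, the lemma follows. ∎

**Lemma 4.2.** If $\deg p<k$ and $j<k$, then
$$\Big|\frac1\ell\sum_{x\in\Lambda_k\setminus W}pT_j\Big|\le e^{-\varepsilon^2\omega/4}|p|_\infty,\qquad\Big|\frac1\ell\sum_{x\in W}pI_k\Big|\le e^{-\varepsilon^2\omega/4}|p|_\infty .$$

*Proof.* Let $\nabla p(x)=p(x)-p(x-1)$. For $a\in\Lambda_k$ put
$$J_a(z)=\sum_{m<k}\nabla^mp(a-1)\prod_{i=0}^m\Big(1+\frac{z-a-n/2}{n+i}\Big),\qquad\mathcal H_a(z)=[z-a]_{n-1}J_a(z).$$
Newton's formula reads $p(a+s)=\sum_m\nabla^mp(a-1)\binom{s+m}m$. Together with the Vandermonde convolution it gives
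$$\mathcal H_a(z)=\sum_{x\in\Lambda_k,\ a\le x<z}p(x)[z-x]_{n-1}\qquad(z\in\Lambda_N,\ z\ge a+n/2).\tag{4.2}$$
Hence $\mathcal H_a-\mathcal H_{a+1}=p(a)[z-a]_{n-1}$ identically in $z$. With $a=\min W$ and $a'=1+\max W$, telescoping yields
$$\sum_{x\in W}p(x)\mathcal E(u,x/\ell)=J_a(z)\mathcal E(u,a/\ell)-J_{a'}(z)\mathcal E(u,a'/\ell).$$

Let $\Gamma_\pm$ be the broken line $-iu_0\to\pm\varepsilon\to iu_0$. Multiply the last identity by $u^j/(2\pi i)$, where now $j\le k$, and integrate along $\Gamma_+$. Move the contour of the first term to $\Gamma_-$. This picks up
$$\mathcal R_j=\operatorname{Res}_{u=0}\,u^jJ_a(R/u)\,\mathcal E(u,a/\ell).$$

By (3.1), $\operatorname{Re}S\le-\varepsilon^2/3$ in both remaining integrals. On $\Gamma_\pm$ we have $|u|\ge\varepsilon/2$, so each factor in the products defining $J_a$ and $J_{a'}$ is at most $CL$. Cauchy's estimate gives $|\nabla^mp|\le(2k/\ell)^m|p|_\infty$. Therefore
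$$|J_a|,\ |J_{a'}|\le CL\sum_m(C\alpha)^m|p|_\infty\le C\ell|p|_\infty,$$
and so
$$\Big|\sum_WpI_j-\mathcal R_j\Big|\le C\ell e^{-\varepsilon^2\omega/3}|p|_\infty .$$

Since $\deg J_a\le k$, we have $\mathcal R_k=0$. This proves the second bound.

For $j<k$, (4.1) gives $\mathcal R_j=\sum_r\mathcal H_a(b_r)R^{j+1}b_r^{k-1-j}/P'(b_r)$. This expression does not depend on $a$, because $\deg(\mathcal H_a-\mathcal H_{a+1})\le n-1$. Taking $a$ very negative and using (4.2), we get $\mathcal R_j=\sum_{\Lambda_k}pT_j$. The first bound now follows from Lemma 4.1. ∎

Let $\mathbb A=\{\varepsilon\le|\zeta|\le8\varepsilon\}$. For $F$ holomorphic on $\mathbb A$, let $F^+$ and $F^-$ be the parts of its Laurent series with nonnegative and negative exponents.

**Lemma 4.3.** For $j<k$ we have $\zeta I_j/I_{j+1}=1+O(\varepsilon)$ on $\mathbb A$, and $I_0,\dots,I_k$ have no zeros there. Moreover, on $|\zeta|\le8\varepsilon$,
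$$I_k=w_*\,Z(\zeta)\,e^{-U(x)+\eta(\zeta)},$$
where:

- $Z$ is a real monic polynomial of degree $k$, with all its zeros in $|\zeta|<\varepsilon$;
- $w_*>0$ is a constant with $\log w_*=O(\varepsilon^3\omega)$;
- $\eta$ is holomorphic, real on the real axis, $\eta(0)=0$, and $d\eta/d\zeta=O(1)$ for $|\zeta|\le4\varepsilon$.

*Proof.* Fix $\zeta\in\mathbb A$ and $j\le k$. By Lemma 3.1 and Rouché's theorem, $\omega S_u+j/u$ has a unique zero $u_*$ in $|u-\zeta|\le|\zeta|/2$. It is holomorphic in $\zeta$, and $u_*=\zeta+O(\varepsilon^2)$.

Integrate along the nearly vertical broken line $-iu_0\to u_*\to iu_0$. We use $S_{uu}=1+O(u_0)$, together with the inequality $\log|1+v|\le\operatorname{Re}v+|v|^2/2$ for $v=(u-u_*)/u_*$. The linear terms cancel, and on this line
$$|u^je^{\omega S(u,\zeta)}|\le|u_*^je^{\omega S(u_*,\zeta)}|\,e^{-\omega|u-u_*|^2/4}.$$
The phase $S+\frac j\omega\log u$ has second derivative $1+O(\varepsilon)$ at $u_*$, and its third derivative is at most $C$ near $u_*$. Laplace's method therefore gives, uniformly in $j$ and $\zeta$,
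$$I_j=(2\pi\omega)^{-1/2}u_*^je^{\omega S(u_*,\zeta)}(1+O(\varepsilon)).$$
Inserting one more factor $u$ in the same integral gives $I_{j+1}=u_*I_j(1+O(\varepsilon))$. This proves the first statement.

Now take $j=k$. On $\mathbb A$,
$$I_k=(2\pi\omega)^{-1/2}\zeta^ke^{\Phi+O(\varepsilon)},\qquad\Phi=\omega S(u_*,\zeta)+k\log\frac{u_*}\zeta=-\frac{\omega\zeta^2}2+O(\varepsilon^3\omega).\tag{4.3}$$
By the argument principle, $I_k$ has exactly $k$ zeros in $|\zeta|<\varepsilon$. Let $Z$ be the monic polynomial with these zeros. Since $\log(Z/\zeta^k)$ contains only negative powers of $\zeta$,
$$\log(I_k/Z)=\big(\log(I_k/\zeta^k)\big)^+ .$$
Let $\log w_*$ be the constant term of this series. Let $\eta$ be the part, with positive exponents, of the $O(\varepsilon)$ term in (4.3). All Laurent coefficients are real by conjugation symmetry, and the stated bounds follow from Cauchy's estimates. It remains to show that $(\Phi')^+=-\ell U'(x)$.

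Up to an additive constant, $\omega S+k\log u=\int_{-n/2}^{n/2}\log(z-x-s)\,ds-\log P(z)$. So at $z=R/u_*$ the critical point equation is
$$t:=\log\frac{z-x+n/2}{z-x-n/2}=G(z).$$
This says that $X(t)=x$. Differentiating $\Phi$ gives $\Phi'=-\ell t-k/\zeta$.

Since $Lt=\zeta+O(\varepsilon^2)$, the number $t$ is one of the roots $t_1,t_2$, and it has $|\xi|>1$. For $|y|>3$, Rouché's theorem shows that (3.2) has exactly one root with $|\xi|<1$. That root is holomorphic in $y$ and vanishes at $y=\infty$, so it contains only negative powers of $\zeta$. Hence $t^+=t_1+t_2=U'$. ∎

The next lemma is the main structural step. Define
$$\Big\|\sum_mf_m\zeta^m\Big\|_*=\sum_m|f_m|\max\{(2\varepsilon)^m,(4\varepsilon)^m\}.$$
This norm is submultiplicative. Cauchy's estimates give $\|F\|_*=O(\sup_{\mathbb A}|F|)$.

**Lemma 4.4.** If $F=\sum_{j<k}\lambda_jI_j/I_k$, then
$$\|F^+\|_*\le\|F^-\|_*\qquad\text{and}\qquad\sum_j|\lambda_j|\le\|F^-\|_* .$$

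*Proof.* We prove both statements for $F_m=\sum_{j<m}\lambda_jI_j/I_m$ by induction on $m\le k$, starting from $F_0=0$. We have
$$F_{m+1}=\Theta K,\qquad K=\frac{F_m+\lambda_m}\zeta,\qquad \Theta=\frac{\zeta I_m}{I_{m+1}},$$
and $\|\Theta-1\|_*\le\frac16$ by Lemma 4.3. Let $f_0$ be the constant term of $F_m+\lambda_m$. Then
$$\|K^-\|_*=\frac{\|F_m^-\|_*+|f_0|}{2\varepsilon},\qquad\|K^+\|_*\le\frac{\|F_m^+\|_*}{4\varepsilon}\le\tfrac12\|K^-\|_* .$$
So $\|F_{m+1}-K\|_*\le\frac14\|K^-\|_*$, and therefore
$$\|F_{m+1}^+\|_*\le\tfrac34\|K^-\|_*\le\|F_{m+1}^-\|_* .$$
Finally, $|\lambda_m|\le|f_0|+\|F_m^+\|_*$, so
$$\sum_{j\le m}|\lambda_j|\le2\|F_m^-\|_*+|f_0|\le4\varepsilon\|K^-\|_*\le\|F_{m+1}^-\|_* .\qquad∎$$

## 5. Nearly Gaussian weights

For $\theta,\theta'\in[-1,1]$ put
$$f=\theta h+\theta'\eta,\qquad w=e^{-ky^2/2+f},\qquad\langle p,q\rangle=\frac1\ell\sum_{x\in W}pqw ,$$
and let $\|\cdot\|$ be the corresponding norm. Let $Q_{\theta,\theta'}\propto\Delta^2\prod_i w(x_i)$ be the associated probability measure on $k$-subsets of $W$. Thus $Q=Q_{1,0}$.

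Here and in Section 7, primes on functions denote $d/dy$. By (3.4) and Lemma 4.3, for $|\zeta|\le4\varepsilon$,
$$f'=O\big(k\sqrt\alpha(1+|y|^2)\big),\qquad\log w=-\tfrac12\omega\zeta^2+O\big(\omega(|\zeta|^3+\alpha)\big).\tag{5.1}$$

Let $p_j$ be the orthonormal polynomials, with recurrence
$$yp_j=A_{j+1}p_{j+1}+V_jp_j+A_jp_{j-1},\qquad A_j>0.$$
Let $\Pi$ be the orthogonal projection onto the space $\mathcal P_k$ of real polynomials of degree less than $k$. Write $\operatorname{sd}(\psi)$ for the standard deviation of $\sum_i\psi(y_i)$ under $Q_{\theta,\theta'}$.

**Lemma 5.1.**

(a) If $\deg p\le5k$, then $|p|_\infty\le e^{\varepsilon^3\omega}\|p\|$.

(b) For $j\le4k$ we have $A_j,|V_j|\le5$. Consequently $\|y^dp\|\le15^d\|p\|$ whenever $d+\deg p\le4k$. For $1\le j\le4k$, up to errors of size at most $e^{-c\omega}$,
$$kV_j=\langle f'p_j,p_j\rangle,\qquad kA_j-j/A_j=\langle f'p_j,p_{j-1}\rangle.\tag{5.2}$$

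(c) We have $\operatorname{sd}(\psi)=\|(1-\Pi)\psi\Pi\|_{HS}$, the Hilbert–Schmidt norm. Suppose $|\psi'(y)|\le q(|y|)$ for real $|\zeta|\le\varepsilon$, where $q$ is nondecreasing. Then
$$\operatorname{sd}(\psi)=O\Big(\max_{j\in\{k-1,k\}}\|q(|y|)p_j\|\Big).$$

(d) The lattice values of $g_{c_2}$ sum to $1+O(e^{-c\omega})$, and
$$\delta_k=d_{TV}(\operatorname{Law}(x^k),Q_{0,0})+O(e^{-c\omega}).$$

*Proof.* (a) Put $m=5k$ and $q=\lfloor\varepsilon^2\ell/(m+1)\rfloor\ge1$. The lattice points with $0\le\zeta\le\varepsilon^2$ contain $q$ disjoint arithmetic progressions, each with $m+1$ terms and step $q$. Lagrange interpolation on any one of them gives
$$|p|_\infty\le\frac{(4\ell/q)^m}{m!}\max|p|\le C^k\max|p|,$$
where the maximum is over that progression. Square this and sum over the progressions. Since $w\ge e^{-O(\varepsilon^4\omega)}$ at these points and $\ell/q\le Ck$, part (a) follows.

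(b) Consider the rectangle in the $x$-plane with vertical sides through $\min W-\frac12$ and $\max W+\frac12$, and horizontal sides $\operatorname{Im}x=\pm\varepsilon\ell$. For $\psi$ holomorphic on it,
$$\sum_W\psi=\frac1{2i}\oint\psi\cot(\pi x)\,dx .$$
On the upper and lower halves of the boundary, $\cot\pi x=\mp i+O(e^{-2\pi|\operatorname{Im}x|})$. Hence
$$\sum_W\psi-\int_{\min W-1/2}^{\max W+1/2}\psi\,dx=O\Big(\oint|\psi|e^{-2\pi|\operatorname{Im}x|}|dx|\Big).\tag{5.3}$$
By (5.1) and $\ell\ge\omega/4$, we have $|w|e^{-2\pi|\operatorname{Im}x|}\le e^{-\varepsilon^2\omega/3}$ on the boundary. Taking $\psi=(pw)'$ gives, for every polynomial $p$,
$$\Big|\frac1\ell\sum_W(pw)'\Big|\le e^{-\varepsilon^2\omega/4}|p|_\infty .$$

Apply this to $p=p_j^2$ and to $p=p_jp_{j-1}$. Using (a) and $\langle p_j',p_{j-1}\rangle=j/A_j$, we obtain (5.2).

Applying it to $p=yp_j^2$ gives $\langle(ky^2-yf')p_j,p_j\rangle\le2j+2\le10k$. On $W$, (5.1) gives $|yf'|\le k(1+y^2)/2$. Hence $\|yp_j\|^2\le21$, which bounds the recurrence coefficients.

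(c) The ensemble is determinantal with kernel $\Pi$, and the first identity is the standard variance formula for such a process. By the Christoffel–Darboux formula, the variance also equals
$$\frac{A_k^2}{2\ell^2}\sum_{W\times W}\Big(\frac{\psi(y)-\psi(\tilde y)}{y-\tilde y}\Big)^2\big(p_k(y)p_{k-1}(\tilde y)-p_{k-1}(y)p_k(\tilde y)\big)^2w(y)w(\tilde y).$$
The difference quotient is at most $q(|y|)+q(|\tilde y|)$ in absolute value, which gives the bound.

(d) Take $\theta=\theta'=0$. Consider the three quadratic forms on $\mathcal P_k$ given by
$$\sum_Wp^2w,\qquad\sum_{\Lambda_k}p^2w,\qquad\int_{\mathbb R}p^2w\,dx .$$
By (5.3) and the bound $|p(\zeta)|\le|p|_\infty\max(1,|\zeta|)^k$, they differ by at most $\ell e^{-\varepsilon^2\omega/4}|p|_\infty^2$. By (a), the forms agree up to factors $1+O(e^{-c\omega})$. So do their determinants, after decreasing $c$.

Summing $g_{c_2}$ over the $\Delta(x^k)/\prod_{j<k}j!$ patterns below $x^k$ gives exactly the GUE eigenvalue density at $x^k$. By Cauchy–Binet, the sums of this density over $k$-subsets of $W$ and of $\Lambda_k$ are ratios of the determinants above. Both sums are therefore $1+O(e^{-c\omega})$. On $W$ the density is proportional to $Q_{0,0}$. Since both $\mathbb P(x^1,\dots,x^k)$ and $g_{c_2}$ depend only on $x^k$, part (d) follows. ∎

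## 6. Proofs of Theorems 3 and 1

Take $\theta=\theta'=1$, so that $I_k=w_*Zw$.

**Step 1: $Z$ is almost an orthogonal polynomial.** For $p\in\mathcal P_k$ let $\operatorname{lc}(p)$ be its coefficient of $\zeta^{k-1}$. This functional has norm $\kappa=\operatorname{lc}(p_{k-1})$, and $\kappa\le e^{\varepsilon^3\omega}$ by Lemma 5.1(a). The second bound of Lemma 4.2 gives
$$\|\Pi Z\|\le e^{-\varepsilon^2\omega/4+O(\varepsilon^3\omega)}.$$
Define an operator $\mathcal M$ on $\mathcal P_k$ by
$$\mathcal Mp=\zeta p-\operatorname{lc}(p)Z=\Pi(\zeta p)-\operatorname{lc}(p)\,\Pi Z .$$
By Lemma 5.1(b) and $\alpha\ge1/\omega$, we have $\|\mathcal M\|\le15\sqrt\alpha+e^{-c\omega}\le16\sqrt\alpha$. Taking $p=p_{k-1}$ in the definition then gives
$$\kappa\|Z\|\le31\sqrt\alpha.\tag{6.1}$$

Iterating the definition gives the expansion $p/Z=\sum_{m\ge0}\operatorname{lc}(\mathcal M^mp)\,\zeta^{-m-1}$. By Minkowski's inequality,
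$$\Big(\sum_{j<k}\|p_j/Z\|_*^2\Big)^{1/2}\le\sum_{m\ge0}\frac{\kappa\|\mathcal M\|^m}{(2\varepsilon)^{m+1}}\le C\kappa.\tag{6.2}$$

**Step 2: a good basis of splines.** Let $F=\sum_{j<k}\lambda_jI_j/I_k$ with $\lambda\in\mathbb R^k$. The product $ZF$ is holomorphic on $|\zeta|\le8\varepsilon$, so $F^-=p/Z$ for some $p\in\mathcal P_k$. By Lemma 4.4 the map $\lambda\mapsto p$ is injective, hence bijective.

Let $\lambda^{(j)}$ and $F_j$ correspond to $p=p_j$, and put $\phi_j=\sum_i\lambda_i^{(j)}T_i$. Then
$$\sum_i\lambda^{(j)}_iI_i=w_*w\,(p_j+ZF_j^+).$$
By Lemma 4.4, both $\sup_W|F_j^+|$ and $\sum_i|\lambda_i^{(j)}|$ are at most $\|p_j/Z\|_*$.

Now use (6.1), (6.2), Lemma 4.1, and the bound $w\ge e^{-\varepsilon^2\omega}$ on $W$. On $W$ we obtain
$$\phi_j=w_*w\,(p_j+e_j),\qquad\Big(\sum_{j<k}\|e_j\|^2\Big)^{1/2}\le C\kappa\|Z\|+e^{-c\omega}\le C\sqrt\alpha.\tag{6.3}$$

**Step 3: comparison of determinants.** By Lemma 2.1, the law of $x^k$ is proportional to $\det[p_j(x_i)]\det[\phi_j(x_i)]$. Define $k\times k$ matrices
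$$\mathsf K_{ij}=\langle p_i,p_j+e_j\rangle,\qquad\tilde{\mathsf K}_{ij}=\frac1{w_*\ell}\sum_{\Lambda_k}p_i\phi_j .$$
By (6.3), $\|\mathsf K-1\|\le C\sqrt\alpha\le\frac12$. By the first bound of Lemma 4.2, the entries of $\tilde{\mathsf K}-\mathsf K$ are $O(e^{-c\omega})$. Cauchy–Binet gives
$$\mathbb P(x^k\subset W)=\det\mathsf K/\det\tilde{\mathsf K}=1+O(e^{-c\omega}).$$

Change the basis $(p_j+e_j)$ by $\mathsf K^{-1}$. The new basis has the form $p_j+\hat e_j$, with $\hat e_j\perp\mathcal P_k$ and $\sum_j\|\hat e_j\|^2\le C\alpha$. The law of $x^k$ conditioned on $x^k\subset W$ has density
$$\mathcal D=\frac{\det[(p_j+\hat e_j)(x_i)]}{\det[p_j(x_i)]}$$
with respect to $Q_{1,1}$. By Cauchy–Binet again,
$$\mathbb E_{Q_{1,1}}\mathcal D^2=\det\big[\delta_{ij}+\langle\hat e_i,\hat e_j\rangle\big]\le e^{C\alpha}.$$
Since $\mathbb E_{Q_{1,1}}\mathcal D=1$, it follows that $d_{TV}(\operatorname{Law}(x^k),Q_{1,1})\le C\sqrt\alpha$.

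**Step 4: removing $\eta$ and $h$.** For any event, the derivative of its $Q_{\theta,\theta'}$-probability in $\theta'$ is the covariance of its indicator with $\sum_i\eta(\zeta_i)$. This is at most $\operatorname{sd}(\eta)$ in absolute value. Likewise the derivative in $\theta$ is at most $\operatorname{sd}(h)$.

We have $d\eta/dy=O(\sqrt\alpha)$ and (3.4). So Lemma 5.1(b),(c) give
$$\operatorname{sd}(\eta)=O(\sqrt\alpha),\qquad\operatorname{sd}(h)=O(k\sqrt\alpha),$$
uniformly in $\theta,\theta'$.

Thus $d_{TV}(Q_{1,1},Q_{1,0})=O(\sqrt\alpha)$, which proves Theorem 3. Also $d_{TV}(Q_{1,0},Q_{0,0})=O(k\sqrt\alpha)$. Together with Lemma 5.1(d), this proves Theorem 1. ∎

## 7. Proofs of Theorem 2 and Corollary 5

It suffices to argue along subsequences. If $k$ is bounded, then $\delta_k\to0$ and $s_k\to0$ by Theorem 1 and Lemma 3.2. So assume that $k\to\infty$, $\alpha\to0$ and $s:=s_k\to s_\infty\in[0,\infty]$.

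Write $Q_\theta=Q_{\theta,0}$. By Theorem 3 and Lemma 5.1(d),
$$\delta_k=d_{TV}(Q_1,Q_0)+o(1).$$
Fix $\lambda>0$ and put $\theta_*=\min(1,\lambda/s)$, with $\theta_*=1$ if $s=0$. We first prove that, under $Q_\theta$,
$$\operatorname{sd}(h)=s+o(1+s)\qquad\text{uniformly for }|\theta|\le\theta_* .\tag{7.1}$$

**Step 1: linearizing $h$.** Put $\Gamma=\sum_{d\ge3}|\gamma_d|1000^d$. We have both $|\gamma_d|\le\sqrt d\,s/k$ and $|\gamma_d|\le C_0^d\alpha^{d/2-1}$. Their geometric mean with weights $\frac34,\frac14$ gives $\Gamma\le C(s/k)^{3/4}$. Since $s/k\to0$,
$$k\Gamma\le C(1+s)k^{1/4},\qquad k\Gamma^2=o(1+s).\tag{7.2}$$

Let $\mathsf T_d$ be the polynomials defined by $\mathsf T_d(\xi+\xi^{-1})=\xi^d+\xi^{-d}$. For large $|\xi|$,
$$\frac1{\xi+\xi^{-1}-y}=\sum_{d\ge1}\frac{\mathsf T_d'(y)}d\,\xi^{-d}.$$
So (3.3) with $r=1000$ gives, for $|y|\le500$,
$$h=O(k\Gamma),\qquad h=\text{const}+\sum_{d\ge3}\frac{k\gamma_d}d\,\mathsf T_d+O(k\Gamma^2).\tag{7.3}$$
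In particular, the Taylor coefficients of $h=\sum_d h_dy^d$ satisfy $|h_d|\le Ck\Gamma\,500^{-d}$.

Let $\mathsf J$ be the adjacency operator of $\mathbb Z$, and define the seminorm
$$\mathsf n(\psi)=\Big(\sum_{i<k\le j}\psi(\mathsf J)_{ij}^2\Big)^{1/2}.$$
Then $\mathsf n(\sum_d\psi_d\mathsf T_d)^2=\sum_d d\psi_d^2$ and $\mathsf n(y^d)\le d2^d$. Hence (7.2) and (7.3) give
$$\mathsf n(h)=s+o(1+s).\tag{7.4}$$

**Step 2: discarding high degrees.** Split the Taylor series as $h=h^{\le}+h^{>}$, where $h^\le$ contains the degrees at most $m=\lfloor k/2\rfloor$. By (3.4) and Cauchy's estimates on $|y|=Y$,
$$|(h^>)'(y)|\le Ck\alpha^{-1/2}(|y|/Y)^m\qquad(|\zeta|\le\varepsilon).$$
By Lemma 5.1(b),(c), both $\operatorname{sd}(h^>)$ and $\max_{j\le2k}\|(h^>)'p_j\|$ are at most $Ck\alpha^{-1/2}(C\sqrt\alpha)^m=o(1)$. The bound on $h_d$ gives $\mathsf n(h^>)=o(1+s)$.

**Step 3: the recurrence coefficients.** Lemma 5.1(b) and Step 2 give $\|h'p_j\|\le Ck\Gamma+o(1)$ for $j\le2k$. Put $\beta=1/k+|\theta|\Gamma$. Note that
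$$\Big|A_j-\frac j{kA_j}\Big|\ge\Big|A_j-\sqrt{j/k}\Big| .$$
So (5.2) yields
$$|V_j|\le C\beta,\qquad|A_j-1|\le C(1+|j-k|)\beta\qquad(1\le j\le2k).$$

Let $d\le m$ and $i<k\le j$. The entry $\langle y^dp_i,p_j\rangle$ is a sum of at most $3^d$ products of $d$ recurrence coefficients, whose indices lie within $d$ of $k$. It therefore differs from $(\mathsf J^d)_{ij}$ by at most $Cd^215^d\beta$. Only $O(d^2)$ pairs $(i,j)$ give nonzero entries.

By Lemma 5.1(c), (7.2), and $|\theta|(1+s)\le1+\lambda$,
$$|\operatorname{sd}(h^\le)-\mathsf n(h^\le)|\le C\beta\sum_d|h_d|d^315^d\le Ck\Gamma\beta\le C(1+\lambda)(1+s)k^{-1/2}.$$
Together with (7.4) and Step 2, this proves (7.1).

**Step 4: the likelihood ratio.** Let $H=\sum_ih(y_i)$ and $\Xi=\theta_*(H-\mathbb E_{Q_0}H)$, and put $\tau=\min(s_\infty,\lambda)$. The second derivative of $a\mapsto\log\mathbb E_{Q_0}e^{a\Xi}$ is $\theta_*^2\operatorname{Var}_{Q_{a\theta_*}}H$. By (7.1) it converges to $\tau^2$, uniformly for $|a|\le1$.

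Thus $\mathbb E_{Q_0}e^{a\Xi}\to e^{a^2\tau^2/2}$ for $|a|\le1$. It follows that $dQ_{\theta_*}/dQ_0$ converges in law under $Q_0$ to $e^{\tau\mathcal N-\tau^2/2}$, where $\mathcal N$ is a standard Gaussian. Therefore
$$d_{TV}(Q_{\theta_*},Q_0)\to\mathbb E\big(1-e^{\tau\mathcal N-\tau^2/2}\big)_+=\operatorname{erf}(\tau/\sqrt8).$$

If $s_\infty<\infty$, choose $\lambda>s_\infty$. Then eventually $\theta_*=1$, and we are done.

Suppose $s_\infty=\infty$. For $\theta\ge0$,
$$d_{TV}(Q_\theta,Q_0)=\sup_a\big(Q_\theta(H>a)-Q_0(H>a)\big),$$
and this is nondecreasing in $\theta$. Hence $\liminf d_{TV}(Q_1,Q_0)\ge\operatorname{erf}(\lambda/\sqrt8)$ for every $\lambda$, so the distance tends to $1$. ∎

**Proof of Corollary 5.** Under (H), $D/N^3\to\sigma^2$ and $R\asymp N$, so $\omega\asymp N$. The first claim is then Theorem 1.

We also have $c_d/N\to q_d$, with $q_2=\sigma^2$. By Lemma 3.2, the terms of $s_k^2$ with $d>d_0$ sum to at most a constant times $k^{d_0+1}/N^{d_0-1}$. In case (a) this gives
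$$s_k^2\sim \frac{q_3^2k^3}{3\sigma^6N}.$$
In case (b) we have $c_3=0$, and so
$$s_k^2\sim\frac{q_4^2k^4}{4\sigma^8N^2}.$$
Both formulas now follow from Theorem 2.

The regular hexagon of side $a$ corresponds to $N=2a$, with $b$ consisting of two blocks of $a$ sites separated by $a$ empty sites. Then $\nu$ is Lebesgue measure on $\{\frac14\le|x|\le\frac34\}$. Its second and fourth moments are $\frac{13}{48}$ and $\frac{121}{1280}$. Hence
$$\sigma^2=\tfrac3{16},\qquad q_4=\tfrac{121}{1280}-2\big(\tfrac{13}{48}\big)^2+\tfrac1{720}=-\tfrac{13}{256}.\qquad∎$$

## 8. Proofs of Theorem 4 and Corollary 6

We need an identity for the bottom particle $x=x_1^1$, valid for every centred $b$ with $N\ge3$ (compare [BO]).

By Lemma 2.1, the law of $x$ is proportional to $\sum_r\varphi_{N-1}(b_r-x)/P'(b_r)$. Use the relation
$$\frac1{[z-\frac12]_m}-\frac1{[z+\frac12]_m}=\frac m{[z]_{m+1}}$$
to telescope $N-1$ times. For large positive $z$ this gives
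$$\sum_x\frac{\varphi_{N-1}(b_r-x)}{[z-x]_N}=\frac1{(N-1)!\,(z-b_r)}.$$
So $\mathbb E\,[z-x]_N^{-1}=1/P(z)$ as rational functions, the constant being fixed by $z\to\infty$. By (2.1),
$$\mathbb E\prod_{i=1}^N\Big(1-\frac x{z-\rho_i}\Big)^{-1}=\exp\int\frac{\mathfrak m(s)\,ds}{(z-s)^2}.\tag{8.1}$$
Expanding at $z=\infty$ gives
$$\mathbb Ex=0,\qquad\operatorname{Var}x=\frac D{N(N+1)}.\tag{8.2}$$

**Proof of Theorem 4.** If $\omega\to\infty$, then for fixed $k$ we have $c_2\sim D/N^2\to\infty$. Theorem 1 and convergence of Riemann sums give (2), with $m_N=0$ and $\sigma_N=\sqrt D/N$. Clearly (2) implies (3).

Assume (3), and suppose that $\omega$ is bounded along a subsequence. Since $x$ lies in a lattice of spacing $1$, we must have $\sigma_N\to\infty$. Fatou's lemma then gives $\operatorname{Var}x\to\infty$. By (8.2), $\operatorname{Var}x\le\omega L^2$, so $L=R/N\to\infty$.

Put $\xi=x/L$ and $z=R/u$, with $u$ real and $0<|u|\le\frac1{10}$. The product in (8.1) becomes
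$$\Psi_u(\xi)=\prod_i\Big(1-\frac{u\xi/N}{1-\rho_iu/R}\Big)^{-1}.$$
It converges to $e^{u\xi}$, locally uniformly in $\xi$. Since $|\xi|\le N$, it also satisfies
$$\Psi_u\le e^{2|u\xi|},\qquad\Psi_{1/10}+\Psi_{-1/10}\ge e^{|\xi|/12}.$$
The right side of (8.1) is $\exp\int u^2(1-us)^{-2}\mu_N(ds)$, where $\mu_N(ds)=R^{-1}\mathfrak m(Rs)\,ds$ is a measure on $[-1,1]$ of mass $\omega/2$. Hence $\mathbb Ee^{|\xi|/12}$ is bounded.

Pass to a further subsequence along which $\xi\Rightarrow\xi_\infty$ and $\mu_N\Rightarrow\mu$. By uniform integrability,
$$\log\mathbb Ee^{u\xi_\infty}=\int\frac{u^2}{(1-us)^2}\,\mu(ds)\qquad(|u|\le\tfrac1{30}).$$
By (3) and convergence of types, $\xi_\infty$ is Gaussian or constant. Comparing coefficients of $u^4$ gives $\int s^2\,d\mu=0$.

After reflecting $b$ if necessary, we may assume $b_1=R$. Then $\mathfrak m(s)\ge R-s$ for $N/2\le s\le R$. Since $N/R\to0$, this gives $\mu(ds)\ge(1-s)\,ds$ on $(0,1)$, a contradiction. ∎

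**Proof of Corollary 6.** Put $\mu_N=(\bar b-m_N)/\sqrt N$ and $\tau_N=(D/N^3)^{1/2}\le M$, where $D$ is computed after centring $b$. Let
$$d_1=x^1_1,\qquad d_2=x_1^2+x_2^2-x_1^1 .$$
These have the same conditional law given $b$, because $x^1_1$ is uniform between $x^2_2$ and $x^2_1$.

By hypothesis, $((d_i-m_N)/\sqrt N)_{i=1,2}$ converges to two independent centred Gaussians of variance $\sigma^2$, namely the first two diagonal entries of the GUE matrix. By (8.2), the sequence $\mu_N$ is therefore tight. Let $(\mu,\tau)$ be a subsequential limit in law of $(\mu_N,\tau_N)$.

Fix $\delta>0$. On the event $\tau_N\ge\delta$ we have $\omega\ge\delta^2N/M^2$, so Theorem 1 applies conditionally on $b$. On the complementary event, $d_i/\sqrt N$ has conditional variance at most $\delta^2$. Letting $\delta\to0$ identifies the limiting pair as
$$(\mu+\tau\mathcal N_1,\ \mu+\tau\mathcal N_2),$$
where $\mathcal N_1,\mathcal N_2$ are independent standard Gaussians, independent of $(\mu,\tau)$.

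The mixed second moment gives $\mathbb E\mu^2=0$. The second and fourth moments then give $\mathbb E\tau^2=\sigma^2$ and $\mathbb E\tau^4=\sigma^4$. Hence $(\mu_N,\tau_N)\to(0,\sigma)$ in probability.

Now apply Theorem 1 conditionally on $b$. It remains to replace $g_{c_2}(\cdot-\bar b)$ by $g_{\sigma^2N}(\cdot-m_N)$. After rescaling by $\sqrt N$, their $\ell^1$ distance is a Riemann sum for the difference of two GUE-corners densities, and the parameters of the first converge in probability to those of the second. By Gaussian domination this distance tends to $0$ in probability. Averaging over $b$ completes the proof. ∎
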